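\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\II}{\mathcal{I}}

\begin{document}

\title[Ulrich bundles and the Minimal Resolution Conjecture]{Ulrich bundles and the Minimal Resolution Conjecture on del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_d \subseteq \PP^d$ be a smooth del Pezzo surface of any degree $3\le d\le 9$. We prove that a divisor class of degree $dr$ is the first Chern class of an Ulrich bundle on $X_d$ if and only if its general member is a smooth nondegenerate curve satisfying the Minimal Resolution Conjecture. This answers a question of Coskun, Kulkarni and Mustopa, who proved it for cubic surfaces. The reason is that every such class contains a rational curve on whose normalization the kernel bundle is a twist of a trivial bundle. It follows that every Schur functor of the kernel bundle of a general curve in the class has a theta-divisor.

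As an application, we prove Musta\c{t}\u{a}'s conjecture for general points on $X_d$ for all but at most $21$ cardinalities between consecutive values of the Hilbert polynomial, and without exception when $d=4$.
\end{abstract}
\maketitle
\thispagestyle{plain}

\section{Introduction}

Let $Y\subseteq \PP^n$ be a smooth projective variety, and let $\Gamma\subseteq Y$ be a large set of general points. The Betti diagram of $\Gamma$ consists of that of $Y$ together with two further rows. The Minimal Resolution Conjecture (MRC), in the form due to Musta\c{t}\u{a} \cite{Mus}, asserts that these two rows are as small as the Hilbert function permits. We recall the precise statement in Section \ref{mrcsection}.

For curves, MRC is a property of the embedding that may or may not hold. Farkas, Musta\c{t}\u{a} and Popa \cite{FMP} expressed it in terms of the exterior powers of the kernel bundle $M_C=\Omega^1_{\PP^n}(1)|_C$. They proved that it holds for canonical curves, and that it fails for complete linear series of large degree on curves of genus at least $4$. After work of Aprodu, Farkas and Ortega \cite{AFO}, it was established by Farkas and Larson \cite{FL} for general Brill--Noether curves of positive genus and degree at least $2n$. Curves moving on a fixed surface are usually very special in moduli, so the last two results do not apply to them.

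Now let $X=X_d\subseteq\PP^d$ be a del Pezzo surface with hyperplane class $H=-K_X$. A nonzero vector bundle $\EE$ on $X$ is \textit{Ulrich} if $\EE(-H)$ and $\EE(-2H)$ have no cohomology; equivalently, its module of twisted sections is Cohen--Macaulay, generated in degree $0$, and has a linear resolution \cite{ESW}. If $\EE$ has rank $r$, then $c_1(\EE)$ has degree $dr$, and we call it an \textit{Ulrich class}.

Coskun, Kulkarni and Mustopa \cite[Theorem 1.1]{CKM} showed that the class of a smooth nondegenerate curve of degree $dr$ is Ulrich exactly when $M_C$ has a theta-divisor for a general curve $C$ in the class. When $d=3$ the bundle $M_C$ has rank $3$, so $\wedge^2M_C$ is a twist of its dual, and they concluded that on a cubic surface the Ulrich classes are the ones for which MRC holds \cite[Corollary 1.4]{CKM}. They asked whether this remains true for $4\le d\le 9$, where the intermediate exterior powers impose new conditions, and they reduced the question to the generators of the semigroup $\mathfrak{Ulr}(X_d)$ of Ulrich classes \cite[Theorem 1.5]{CKM}. Our main result answers it in every degree.

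\begin{thm}\label{main}
Let $X\subseteq\PP^d$ be a del Pezzo surface of degree $3\le d\le 9$, let $M=\Omega^1_{\PP^d}(1)|_X$, and let $D$ be a divisor class of degree $dr$, $r\ge1$, and arithmetic genus $g$. Then the following are equivalent:
\begin{itemize}
\item[(i)] There is an Ulrich bundle $\EE$ of rank $r$ on $X$ with $c_1(\EE)=D$.
\item[(ii)] The general member of $|D|$ is a smooth irreducible nondegenerate curve which satisfies MRC.
\item[(iii)] For each partition $\lambda$, the general member $C$ of $|D|$ is a smooth irreducible nondegenerate curve which carries a line bundle $\LL$ of degree $g-1+r|\lambda|$ with
\begin{equation}\label{schurvanishing}
H^0(\mathbf{S}_\lambda M_C\otimes\LL)=H^1(\mathbf{S}_\lambda M_C\otimes\LL)=0.
\end{equation}
\item[(iv)] There is a morphism $f:\PP^1\to X$, birational onto a member of $|D|$, such that $f^*M\cong\OO_{\PP^1}(-r)^{\oplus d}$.
\end{itemize}
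\end{thm}

Here $\mathbf{S}_\lambda$ is the Schur functor attached to $\lambda$, and in (ii) and (iii) it is understood that $|D|$ is nonempty. Condition (iv) explains why a theta-divisor for $M_C$ alone should force one for all of its Schur functors: the class $D$ contains a curve, singular in general, on whose normalization they all become twists of trivial bundles.

The classes $rH$ with $r\ge2$ are Ulrich, so we obtain:

\begin{cor}\label{hypersurface}
For every $r\ge2$, the intersection of $X_d$ with a general hypersurface of degree $r$ satisfies MRC.
\end{cor}

For $r=2$ these are canonical curves, and the statement is contained in \cite{FMP}. For $d=4$ they are complete intersections of type $(2,2,r)$ in $\PP^4$. For $d=9$ and $r=3$ they are the half-canonical curves of genus $28$ in $\PP^9$, which were singled out as an open case in \cite{CKM}.

The theorem also bears on MRC for the surface itself. Let $P(u)=d\binom{u+1}{2}+1$ be the Hilbert polynomial of $X_d$. Musta\c{t}\u{a}'s conjecture concerns $P(u)-m$ general points, where $u\ge4$ and $1\le m\le du$. It is known on cubic surfaces (see \cite{Cas, MigP}). In higher degree, Mir\'o-Roig and Pons-Llopis \cite{MP} proved it in the two outer ranges $m\le u+1$ and $m\ge(d-1)u+1$. We cover the range between them, apart from a number of values that is independent of $u$.

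\begin{cor}\label{surface}
Let $u\ge4$ and $1\le m\le du$. Then MRC holds for $P(u)-m$ general points on $X_d$, except possibly when
\[
m=iu+k,\qquad 2\le i\le d-2,\qquad 2\le k\le d-i.
\]
If $X_d$ contains a rational normal curve of degree $d$, as it does when $d\le7$ or $X_d\cong\PP^1\times\PP^1$, the last bound may be replaced by $k\le d-i-1$. In particular, Musta\c{t}\u{a}'s conjecture holds on every smooth quartic del Pezzo surface.
\end{cor}

We do not settle the remaining values, of which there are at most $\binom{d-2}{2}$ for each $u$. Nor do we treat curves whose degree is not divisible by $d$.

The substance of Theorem \ref{main} is the implication (i)$\Rightarrow$(iv). We first write down generators of $\mathfrak{Ulr}(X_d)$. For $d\ge6$ the rational normal curves do not suffice, and we represent each of the other generators by a union of at most three rational curves. The key observation is that a linear syzygy of a nodal rational curve involves only hyperplanes through its nodes. When the nodes are general points of $X$, the components of the union therefore have no syzygy in common.

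Several of the surrounding ideas are due to others. Musta\c{t}\u{a} \cite{Mus} showed that a smooth rational curve satisfies MRC exactly when its kernel bundle is as balanced as possible, and specializations in which the kernel bundle splits are used in \cite{AFO}. Degeneration to reducible curves is used for MRC in \cite{CKM, AFO, FL}. The method of balancing a bundle on a tree of rational curves by putting its positive subspaces in general position appears in the work of Ran \cite{Ran}.

\bigskip

\textbf{Conventions:} The base field is algebraically closed of characteristic zero. Throughout, $X=X_d$ is a smooth anticanonically embedded del Pezzo surface and $V=H^0(\OO_X(H))$, so that
\[
0\to M\to V\otimes\OO_X\to\OO_X(H)\to0.
\]
For $Z\subseteq X$ we write $V(-Z)$ for the linear forms vanishing on $Z$; thus the fiber of $M$ at $p$ is $V(-p)$. When $X$ is a blow-up of $\PP^2$, the pullback of a line is $\ell$ and the exceptional curves are $e_1,e_2,\dots$, or just $e$ on the one-point blow-up $\mathbb{F}_1$. Classes on $\PP^1\times\PP^1$ are written by their bidegrees. Results of \cite{CKM} are numbered as in the arXiv version of May 2011.

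\section{Generalities on Ulrich Classes}

\subsection{First Properties}

We begin with the numerical constraints on an Ulrich class. On cubic surfaces these appear in \cite{CH}.

\begin{lem}\label{inequalities}
Let $\EE$ be an Ulrich bundle of rank $r$ on $X$, and write $c_1(\EE)=rH+\alpha$. Then $\alpha\cdot H=0$, we have $c_1(\EE)\neq H$, and
\begin{equation}\label{ineq}
|\alpha\cdot B|\le r
\end{equation}
for every line or smooth conic $B\subseteq X$.
\end{lem}

\begin{proof}
Since $\chi(\EE(-H))=0$, Riemann--Roch gives
\[
\chi(\EE(-H-A))=-\alpha\cdot A+\tfrac r2(A^2-A\cdot H)
\]
for every class $A$. Taking $A=H$ shows that $\alpha\cdot H=0$. If both $A$ and $H-A$ are effective, then $H^0(\EE(-H-A))$ is a subspace of $H^0(\EE(-H))=0$, and $H^2(\EE(-H-A))$ is a quotient of $H^2(\EE(-2H))=0$. The Euler characteristic above is then at most $0$. This applies to $A=B$ and to $A=H-B$, because $B$ lies in a hyperplane. In both cases $A^2-A\cdot H=-2$, and we obtain (\ref{ineq}). Finally, $c_1(\EE)=H$ would force $\EE=\OO_X(H)$, which is not Ulrich.
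\end{proof}

A \textit{root} is a class $\beta$ with $\beta^2=-2$ and $\beta\cdot H=0$. Roots exist unless $X$ is $\PP^2$ or $\mathbb{F}_1$.

\begin{lem}\label{rnc}
If $\beta$ is a root, then the general member of $|H+\beta|$ is a rational normal curve of degree $d$.
\end{lem}

\begin{proof}
On $\PP^1\times\PP^1$ the class is $(3,1)$ or $(1,3)$. If $d\le7$, the Hodge index theorem gives $(\beta\cdot B)^2\le 2(1+1/d)<4$ for each line $B$, and the lines generate the effective cone. In either case $H+\beta$ is nef, hence basepoint-free. Its square is $d-2>0$, so its general member is smooth and irreducible, of degree $d$ and genus $0$. It is nondegenerate because $-\beta$ is not effective.
\end{proof}

The next statement is one direction of \cite[Theorem 1.1]{CKM}. We include a short form of the argument.

\begin{prop}\label{thetatoulrich}
Let $C\subseteq X$ be a smooth irreducible curve of degree $dr$, and let $\LL$ be a line bundle on $C$ such that $M_C\otimes\LL$ has no cohomology. Then $X$ carries an Ulrich bundle of rank $r$ with first Chern class $C$.
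\end{prop}

\begin{proof}
The hypothesis says that $V\otimes H^i(\LL)\to H^i(\LL(H))$ is bijective for $i=0,1$. As $h^1(\LL(H))\le h^1(\LL)$, this forces $H^1(\LL)=0$, and then $h^0(\LL)=r$ by Riemann--Roch. Moreover $\LL(H)$ is $0$-regular, hence globally generated, and so $\LL$ is globally generated as well. The kernel $\mathcal{K}$ of $H^0(\LL)\otimes\OO_X\to\LL$ is therefore a vector bundle of rank $r$ with $c_1(\mathcal{K})=-C$. Neither $\mathcal{K}$ nor $\mathcal{K}(H)$ has any cohomology, so $\mathcal{K}^\vee$ is Ulrich by Serre duality.
\end{proof}

\subsection{Generators of the Ulrich semigroup}

Only the first three columns of Table \ref{table} are needed for the moment; the others will be explained in Section \ref{proofsection}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|c|l|ll|l|c}
Row & $X$ & \multicolumn{1}{c|}{$D$} & $R_0$ & $[\delta_0]$ & other curves $[\delta_j]$ & $h$\\ \hline
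1 & $X_6$ & $5\ell-e_1-e_2-e_3$ & $4\ell-e_1-e_2-e_3$ & $[3]$ & $\ell$ & \\
2 & $X_7$ & $6\ell-3e_1-e_2$ & $5\ell-2e_1-e_2$ & $[5]$ & $\ell-e_1$ & \\
3 & $\PP^1\times\PP^1$ & $(5,3)$ & $(3,2)$ & $[2]$ & $(2,1)$ & \\
4 & $\mathbb{F}_1$ & $6\ell-2e$ & $5\ell-2e$ & $[5]$ & $\ell$ & \\
5 & $\PP^2$ & $6\ell$ & $5\ell$ & $[6]$ & $\ell$ & \\ \hline
6 & $X_7$ & $5\ell-e_2$ & $D$ & $[6]$ & none & $0$\\
7 & $X_7$ & $7\ell-4e_1-3e_2$ & $D$ & $[6]$ & none & $0$\\
8 & $\PP^2$ & $9\ell$ & $5\ell$ & $[6]$ & $4\ell\ [3]$ & $3$\\
9 & $\mathbb{F}_1$ & $9\ell-3e$ & $5\ell-2e$ & $[5]$ & $4\ell-e\ [3]$ & $3$\\
10 & $\mathbb{F}_1$ & $8\ell$ & $5\ell$ & $[6]$ & $3\ell\ [1]$ & $1$\\
11 & $\mathbb{F}_1$ & $10\ell-6e$ & $6\ell-4e$ & $[4]$ & $4\ell-2e\ [2]$ & $2$\\
12 & $\mathbb{F}_1$ & $11\ell-e$ & $5\ell-e$ & $[6]$ & $3\ell\ [1]$, twice & $2$\\
13 & $\mathbb{F}_1$ & $13\ell-7e$ & $5\ell-3e$ & $[3]$ & $4\ell-2e\ [2]$, twice & $4$
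\end{tabular}
\medskip
\caption{The additional generators and their decompositions. The numbers in brackets are arithmetic genera.}
\label{table}
\end{table}

\begin{prop}\label{generators}
Every Ulrich class on $X$ is a sum of classes of two kinds: classes $H+\beta$ with $\beta$ a root, and images under $\operatorname{Aut}(X)$ of the classes $D$ listed for $X$ in Table \ref{table}.
\end{prop}

\begin{proof}
For $d=3$, every Ulrich class is a sum of classes of twisted cubics by \cite[Theorem 3.9]{CH}. So let $d\ge4$, and let $D=rH+\alpha\ne H$ satisfy the conclusions of Lemma \ref{inequalities}.

In the root systems $A_2$, $A_4$ and $D_5$, each root is a sum of two roots, and so is $0$. Hence in these systems
\begin{itemize}
\item[$(*)$] a sum of at most $s$ roots is a sum of exactly $s$ roots, unless it is $0$ and $s=1$.
\end{itemize}

\medskip
\textbf{Case I: $(d=4)$} Put $a_i=\alpha\cdot(\ell-e_i)$. These coordinates identify $H^\perp$ with the vectors of $\mathbb{Z}^5$ having even sum, and $\alpha^2=-\sum a_i^2$. The roots are the vectors $\pm\varepsilon_i\pm\varepsilon_j$, $i \neq j$. The intersection numbers of $\alpha$ with the sixteen lines are the numbers $\frac12\sum\pm a_i$ with an odd number of minus signs. Thus (\ref{ineq}) gives
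\[
\max|a_i|\le r,\qquad \textstyle\sum|a_i|\le 2r.
\]
We claim that $\alpha$ is a sum of at most $r$ roots. If at most one coordinate is nonzero, say $\alpha=2k\varepsilon_1$, then $\alpha=k(\varepsilon_1+\varepsilon_2)+k(\varepsilon_1-\varepsilon_2)$ with $2|k|\le r$. Otherwise, subtract the root which lowers the two largest of the $|a_i|$ by one. At most two of the $|a_i|$ equal $r$, so the result satisfies the same inequalities with $r-1$ in place of $r$, and the claim follows by induction. Now apply $(*)$.

\medskip
\textbf{Case II: $(d=5)$} Let $A_1,\dots,A_5$ be the conic classes; the lines are $H-A_i-A_j$. The coordinates $a_i=\alpha\cdot A_i$ identify $H^\perp$ with the vectors of $\mathbb{Z}^5$ having sum zero, and the roots with the $\varepsilon_i-\varepsilon_j$. By (\ref{ineq}) we have $|a_i|\le r$ and $|a_i+a_j|\le r$. Either the positive or the negative coordinates number at most two, so the positive ones add up to at most $r$. Thus $\alpha$ is a sum of at most $r$ roots, and $(*)$ applies.

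\medskip
\textbf{Case III: $(d=6)$} Let $\beta=\ell-e_1-e_2-e_3$, and write $\alpha=n\beta+\sum a_ie_i$ with $\sum a_i=0$. The six lines give $\max|a_i|\le r-|n|$, so $\sum a_ie_i$ is a sum of at most $r-|n|$ roots $e_i-e_j$. By $(*)$ we are done, unless $\sum a_ie_i=0$ and $r=|n|+1$. In that case $n\neq0$ and
\[
D=(2H\pm\beta)+(|n|-1)(H\pm\beta).
\]
The class $2H-\beta$ is Row 1, and the Cremona involution of $X_6$ sends $\beta$ to $-\beta$.

\medskip
In the remaining cases, let $\Sigma$ be the monoid generated by the classes in the statement. It is enough to check three things: that $2H,3H\in\Sigma$; that $D=G_1+\dots+G_k+sH$ with $s\ge0$ and $G_i \in \Sigma$; and that $G_i+H\in\Sigma$ for each of the classes $G_i$ used. Indeed, the first handles $s\ge2$, and the third handles $s=1$, where $k\ge1$ because $D\ne H$.

\medskip
\textbf{Case IV: $(d=7)$} Let $\gamma_1=\ell-2e_1-e_2$, $\gamma_2=\ell-e_1-2e_2$ and $\beta=\gamma_1-\gamma_2$. An automorphism of $X_7$ exchanges $e_1$ and $e_2$, so by Rows 2, 6 and 7 the generators of $\Sigma$ are
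\[
H\pm\beta,\qquad 2H\pm\beta,\qquad 2H\pm\gamma_1,\qquad 2H\pm\gamma_2.
\]
Clearly $2H,3H\in\Sigma$. Write $\alpha=n\ell-xe_1-ye_2$, so that $x+y=3n$. The three lines give $|x|,|y|,2|n|\le r$. By the symmetry of the list we may assume that $n\ge0$ and $x\ge y$. Then
\[
D=\begin{cases}
(x-n)(2H+\gamma_1)+(2n-x)(2H+\gamma_2)+(r-2n)H & \text{if } x\le2n,\\
n(2H+\gamma_1)+(x-2n)(H+\beta)+(r-x)H & \text{if } x>2n,
\end{cases}
\]
and all coefficients are nonnegative. Finally, $\Sigma$ contains $2H+\beta$, as well as $3H+\gamma_1=(2H+\gamma_2)+(H+\beta)$ and $3H+\gamma_2=(2H+\gamma_1)+(H-\beta)$.

\medskip
\textbf{Case V: $(d\ge8)$} On $\PP^1\times\PP^1$ we have $\alpha=n\beta$ with $\beta=(1,-1)$, and the rulings give $|n|\le r$. So $D=|n|(H\pm\beta)+(r-|n|)H$. Row 3 provides $2H\pm\beta$, and hence $2H, 3H \in \Sigma$.

On $\mathbb{F}_1$ we have $\alpha=n\gamma$ with $\gamma=\ell-3e$, and the line $e$ gives $3|n|\le r$. So $D=|n|(3H\pm\gamma)+(r-3|n|)H$. The classes $2H$, $3H$, $3H\pm\gamma$ and $4H\pm\gamma$ are Rows 4 and 9--13.

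On $\PP^2$ we have $D=rH$, and $2H$ and $3H$ are Rows 5 and 8.
\end{proof}

\section{Rational Curves and Generalized Theta-Divisors}

In this section we show that each of the generators just found, and hence every Ulrich class, contains a rational curve as in (iv) of Theorem \ref{main}.

\subsection{Balanced Rational Curves}

Recall that a morphism $f:\PP^1\to X$ is \textit{free} if $f^*T_X$ is globally generated.

\begin{defn}
A \textit{balanced curve} on $X$ is a free morphism $f:\PP^1\to X$, birational onto its image, such that $f^*M\cong\OO_{\PP^1}(-r)^{\oplus d}$ for some $r$.
\end{defn}

If $f$ has degree $dr$, the last condition is equivalent to $H^0(f^*M(r-1))=0$. Balanced curves therefore form an open subset of $\operatorname{Hom}(\PP^1,X)$. A rational normal curve of degree $d$ on $X$ is balanced: its self-intersection is $d-2>0$, and it lies in no hyperplane.

\begin{prop}\label{ratltotheta}
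Condition (iv) of Theorem \ref{main} implies condition (iii).
\end{prop}

\begin{proof}
Let $C_0=f(\PP^1)$. It is an integral curve with $D^2=2g-2+dr>0$, so $D$ is nef and big, and the general member of $|D|$ is smooth and irreducible. Since $H^0(f^*M)=0$, the class $H-D$ is not effective, so that member is nondegenerate.

Put $k=|\lambda|$. The bundle $f^*\mathbf{S}_\lambda M$ is a sum of copies of $\OO_{\PP^1}(-kr)$. Hence, for the torsion-free rank one sheaf $\xi=f_*\OO_{\PP^1}(kr-1)$ on $C_0$, the sheaf $\mathbf{S}_\lambda M\otimes\xi$ has no cohomology. On an integral curve lying on a smooth surface, line bundles are dense in the compactified Jacobian \cite{AIK}. By semicontinuity there is a line bundle $\LL_0$ on $C_0$, with $\chi(\LL_0)=kr$, such that $\mathbf{S}_\lambda M\otimes\LL_0$ has no cohomology.

Write $\LL_0=\OO_{C_0}(\sum n_ix_i)$ with the $x_i$ smooth points of $C_0$. Over an \'etale neighborhood of $[C_0]$ in $|D|$, the $x_i$ extend to sections of the universal curve, so $\LL_0$ extends to a family of line bundles of degree $g-1+kr$. A second application of semicontinuity gives (\ref{schurvanishing}) for general $C\in|D|$.
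\end{proof}

Balanced curves will be produced by the following smoothing lemma.

\begin{lem}\label{gluing}
Let $f_0,\dots,f_k:\PP^1\to X$ be free morphisms, birational onto distinct curves $R_0,\dots,R_k$, with $f_j(0)=p$ for all $j$. Let $a_j\ge0$ be integers such that $H^0(f_j^*M(a_j-1))=0$, and let $P_j\subseteq V(-p)$ be the image of $H^0(f_j^*M(a_j))$ under evaluation at $0$. Put $r=1+\sum a_j$, and suppose that
\[
\textstyle\sum H\cdot R_j=dr\qquad\text{and}\qquad P_0\cap\dots\cap P_k=0.
\]
Then the class $\sum R_j$ contains a balanced curve.
\end{lem}

\begin{proof}
Form a tree $T$ by attaching the $k+1$ copies of $\PP^1$, at their origins, to distinct points of a further copy $T'$. Let $F:T\to X$ restrict to the $f_j$ and contract $T'$ to $p$. For a general point $x\in T'$, the sequence
\[
0\to\textstyle\bigoplus_j f_j^*T_X(-1)\to F^*T_X(-x)\to\OO_{T'}(-1)^{\oplus2}\to0
\]
gives $H^1(F^*T_X(-x))=0$, and hence $H^1(F^*T_X)=0$.

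Choose a smoothing $\mathcal{T}\to\Delta$ of $T$ over a smooth curve. By the last vanishing, $F$ extends to $\mathcal{T}$ after an \'etale base change. Let $f:\PP^1\to X$ be its restriction to a general fiber. Then $f$ is free by semicontinuity. The cycles $f_*[\PP^1]$ specialize to the reduced cycle $\sum R_j$, so $f$ is birational onto its image.

After a further \'etale base change, $\mathcal{T}$ carries a line bundle $\mathcal{N}$ of degree $0$ on $T'$ and of degree $a_j$ on the $j$-th branch. A section of $F^*M\otimes\mathcal{N}|_T$ is constant on $T'$, with value in $\bigcap P_j=0$. It therefore vanishes at the origin of each branch, and so it vanishes identically, since $H^0(f_j^*M(a_j-1))=0$. By semicontinuity $H^0(f^*M(r-1))=0$.
\end{proof}

\begin{cor}\label{sums}
If two classes contain balanced curves, then so does their sum.
\end{cor}

\begin{proof}
Let $f_0$ and $f_1$ be balanced, of degrees $dr_0$ and $dr_1$. Free curves move, so we may assume that their images are distinct. Both images have positive self-intersection, so they meet by the Hodge index theorem. Apply Lemma \ref{gluing} at a common point with $a_0=r_0-1$ and $a_1=r_1$; here $P_0=0$.
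\end{proof}

\subsection{Rational Curves with General Nodes}

Let $R$ be a class on $X$ of arithmetic genus $\delta$, where $1\le\delta\le d-1$. Let $\sigma:\widetilde X\to X$ be the blow-up of a set $N$ of $\delta$ general points, with exceptional curves $E_1,\dots,E_\delta$. Then $\widetilde X$ is a del Pezzo surface of degree $d-\delta$ (we allow degrees $1$ and $2$ for this surface), and
\[
\widetilde R=\sigma^*R-2(E_1+\dots+E_\delta)
\]
has arithmetic genus $0$.

\begin{defn}
The class $R$ is \textit{admissible} if $H\cdot R>d$ and $|\widetilde R|$ is basepoint-free with irreducible general member.
\end{defn}

In that case the general member of $|\widetilde R|$ is a smooth rational curve meeting each $E_i$ in two distinct points. It defines a morphism $f:\PP^1\to X$, birational onto a curve of class $R$ with a node at each point of $N$. This morphism is free, because $\widetilde R^2\ge0$ and $T_{\widetilde X}\to\sigma^*T_X$ is generically surjective. We may choose a general point $p\in X$ first, then $N$, and then a general member of $|\widetilde R|$ through $p$; the last is still a general member of $|\widetilde R|$. We parametrize it so that $f(0)=p$.

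\begin{lem}\label{nodes}
Let $R$ be admissible, let $f$ be as above, and let $P\subseteq V(-p)$ be the image of $H^0(f^*M(1))$ under evaluation at $0$. Then:
\begin{itemize}
\item[(i)] $H^0(f^*M)=0$ and $P\subseteq V(-N)$.
\item[(ii)] $\dim P\le d-\delta$, and the inequality is strict if $H\cdot R>d+\delta$.
\end{itemize}
\end{lem}

\begin{proof}
A curve of degree greater than $d$ on $X$ lies in no hyperplane, so $H^0(f^*M)=0$. Let $t_0,t_1$ be coordinates on $\PP^1$. A section of $f^*M(1)$ is a tensor $s_0\otimes t_0+s_1\otimes t_1$, with $s_0,s_1\in V$, such that
\begin{equation}\label{syzygy}
t_0\,f^*s_0+t_1\,f^*s_1=0.
\end{equation}
Each $n\in N$ has two distinct preimages in $\PP^1$. Evaluating (\ref{syzygy}) at them gives two independent linear relations between $s_0(n)$ and $s_1(n)$. Hence $s_0$ and $s_1$ lie in $W:=V(-N)$, which proves (i).

Now $W=H^0(-K_{\widetilde X})$ has dimension $d-\delta+1$. Its base locus on $\widetilde X$ is at most a point, which a general member of $|\widetilde R|$ avoids. So we have an exact sequence
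\[
0\to M_W\to W\otimes\OO_{\PP^1}\to\OO_{\PP^1}(H\cdot R-2\delta)\to0,
\]
and by what we have shown, $H^0(f^*M(1))=H^0(M_W(1))$. The bundle $M_W\subseteq f^*M$ has no sections, so it is a sum of $d-\delta$ line bundles of negative degree, and $h^0(M_W(1))$ counts those of degree $-1$. If they all have degree $-1$, then $H\cdot R-2\delta=d-\delta$. This proves (ii).
\end{proof}

In one case we need a sharper bound.

\begin{lem}\label{crossratio}
The class $R=6\ell-4e$ on $\mathbb{F}_1$ is admissible, and for it $\dim P\le2$.
\end{lem}

\begin{proof}
Here $\delta=4$. The class $\ell'=3\ell-2e-\sum E_i$ defines a birational morphism $\widetilde X\to\PP^2$, and
\[
\widetilde R=2\ell',\qquad -K_{\widetilde X}=\ell'+e.
\]
In this plane model $e$ is the conic through the five points that are blown up, and our curve is a general conic. In particular $R$ is admissible. The two conics meet in four distinct points. The cross-ratio of four points varies in the pencil of conics through them, so these points have different cross-ratios on the two conics.

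Let $(s_0,s_1)$ satisfy (\ref{syzygy}). As $e$ is a line on $X$, the expression $s_0|_e\otimes t_0+s_1|_e\otimes t_1$ is a form of bidegree $(1,1)$ on $e\times\PP^1$. It vanishes at four points which have distinct images in each factor. If it were nonzero, its zero locus would be the graph of an isomorphism $e\to\PP^1$ matching the four points, and we have just seen that there is none. Thus $s_0$ and $s_1$ vanish on $e$, and after dividing by its equation they become sections of $\OO(\ell')$. These restrict isomorphically to $H^0(\OO_{\PP^1}(2))$. So $H^0(f^*M(1))$ embeds in the kernel of
\[
H^0(\OO_{\PP^1}(2))\otimes H^0(\OO_{\PP^1}(1))\to H^0(\OO_{\PP^1}(3)),
\]
which has dimension $2$.
\end{proof}

\subsection{Balanced Curves in Ulrich Classes}\label{proofsection}

Each row of Table \ref{table} expresses $D$ as the sum of a class $R_0$ and at most two other classes.

\begin{lem}\label{admissible}
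Every class in Table \ref{table} which is followed by a number in brackets is admissible.
\end{lem}

\begin{proof}
The inequalities $H\cdot R>d$ and $1\le\delta\le d-1$ can be read from the table. Write $(a;m_1,m_2,\dots)$ for the class on $\widetilde X$ of plane curves of degree $a$ with the indicated nonzero multiplicities, and use exponents for repetitions. For the class $(3,2)$ we obtain a plane model by projecting $\PP^1\times\PP^1$ from one point of $N$, and then $\widetilde R=(3;2,1)$. Every class $\widetilde R$ that occurs is $(3;2)$ or appears in one of the following chains of quadratic transformations:
\begin{gather*}
(7;4,3,2^6)\mapsto(5;2^6,1)\mapsto(4;2^3,1^4),\qquad (5;2^6)\mapsto(4;2^3,1^3),\\
(6;4,2^4)\mapsto(4;2^3),\qquad (4;2^3,1^k)\mapsto(2;1^k)\quad(0\le k\le4),\\
(5;3,2^3)\mapsto(3;2,1).
\end{gather*}
On a del Pezzo surface, a quadratic transformation only changes the choice of plane model. The systems $(2;1^k)$ with $k\le4$, $(3;2)$ and $(3;2,1)$ are basepoint-free with irreducible general member.
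\end{proof}

\begin{thm}\label{balanced}
Every Ulrich class on $X$ contains a balanced curve. So does every class $D$ in Table \ref{table}.
\end{thm}

\begin{proof}
By Proposition \ref{generators}, Lemma \ref{rnc} and Corollary \ref{sums}, it is enough to treat the classes in the table. Fix a general point $p\in X$. We apply Lemma \ref{gluing} to curves through $p$ in the listed classes. On each admissible class we take $a_j=1$, as Lemma \ref{nodes}(i) allows, and we write $N_j$ for the set of nodes.

\medskip
\textbf{Case I: (Rows 1--5)} Here $D=R_0+B$ has degree $2d$, and $|B|$ is a basepoint-free system of smooth rational curves. Choose a general member $B$ through $p$ and give it $a_1=0$. This is allowed because $M$ is a subbundle of a trivial bundle, and it gives $P_1=V(-B)$. In the five rows the class $H-B$ is
\[
2\ell-e_1-e_2-e_3,\qquad 2\ell-e_2,\qquad(0,1),\qquad2\ell-e,\qquad2\ell,
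\]
so $\dim P_1$ is $3,5,2,5,6$ respectively. In each case this equals $\delta_0$. Now choose $N_0$ to be general. General points impose independent conditions on any subspace of $V$, so
\[
P_0\cap P_1\subseteq V(-N_0)\cap P_1=0.
\]

\medskip
\textbf{Case II: (Rows 6--13)} Here $D=R_0+\dots+R_k$ with every $R_j$ admissible, and $D$ has degree $(k+2)d$, as Lemma \ref{gluing} requires. Choose the curve of class $R_0$ first. We claim that $\dim P_0$ is at most the number $h$ in the last column.

In Rows 8, 9 and 12 we have $h=d-\delta_0$, and the claim is the first part of Lemma \ref{nodes}(ii). In Rows 6, 7, 10 and 13 we have $h=d-\delta_0-1$ and $H\cdot R_0=d+\delta_0+1$, and the claim is the second part. In Row 11 it is Lemma \ref{crossratio}.

In every one of these rows, $h=\delta_1+\dots+\delta_k$. Choosing $N_1,\dots,N_k$ to be general, we obtain distinct curves and
\[
P_0\cap\dots\cap P_k\subseteq P_0\cap V(-N_1)\cap\dots\cap V(-N_k)=0.\qedhere
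\]
\end{proof}

\begin{rem}
For the genus $28$ curves of Row 8, the argument comes down to the following. A quintic with six nodes and a quartic with three nodes can be made to pass through a common point so that these ten points are general, and ten general points of the plane lie on no cubic.
\end{rem}

\section{The Minimal Resolution Conjecture}\label{mrcsection}

We can now prove the results stated in the Introduction. For a subscheme $Z\subseteq\PP^d$ with homogeneous coordinate ring $S_Z$, let $b_{i,j}(Z)$ be the number of generators of degree $i+j$ in the $i$-th term of the minimal free resolution of $S_Z$.

\begin{defn}
Let $Y\subseteq\PP^d$ be an irreducible variety of positive dimension with Hilbert polynomial $P_Y$. Let $\Gamma\subseteq Y$ be a set of $\gamma$ general points, where $P_Y(u-1)\le\gamma<P_Y(u)$ and $u>\operatorname{reg}(I_Y)$. We say that \textit{MRC holds for $\gamma$ general points on $Y$} if
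\[
b_{i+1,u-1}(\Gamma)\cdot b_{i,u}(\Gamma)=0\qquad\text{for all }i.
\]
A smooth curve of genus $g$ \textit{satisfies MRC} if this is so for all such $\gamma\ge g$.
\end{defn}

We use the following case of \cite[Proposition 1.6 and Corollary 1.8]{FMP}; see also \cite[Proposition 1.1]{AFO}.

\begin{prop}\label{fmp}
Let $C\subseteq\PP^d$ be a smooth irreducible nondegenerate curve of genus $g$ and degree $dr$. With the notation above,
\[
b_{i+1,u-1}(\Gamma)=h^0(\wedge^iM_C(uH-\Gamma)),\qquad b_{i,u}(\Gamma)=h^1(\wedge^iM_C(uH-\Gamma)).
\]
The curve $C$ satisfies MRC if and only if, for each $0\le i\le d$, a general line bundle $\LL$ of degree $g-1+ir$ has $H^0(\wedge^iM_C\otimes\LL)=0$. \hfill\qedsymbol
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
The implication (i)$\Rightarrow$(iv) is Theorem \ref{balanced}, and (iv)$\Rightarrow$(iii) is Proposition \ref{ratltotheta}. Applying (iii) to the finitely many exterior powers and using Proposition \ref{fmp}, we obtain (ii). If (ii) holds, then the case $i=1$ of Proposition \ref{fmp} gives a line bundle $\LL$ with $h^0(M_C\otimes\LL)=\chi(M_C\otimes\LL)=0$, and (i) follows from Proposition \ref{thetatoulrich}.
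\end{proof}

\begin{rem}\label{converse}
It follows that the classes in Proposition \ref{generators} are themselves Ulrich, so they generate $\mathfrak{Ulr}(X_d)$.
\end{rem}

\begin{proof}[Proof of Corollary \ref{hypersurface}]
The classes $2H$ and $3H$ are sums of the generators in Proposition \ref{generators}. For $d\le6$ this is because $0$ is a sum of two roots and also of three, and for $d\ge7$ it was checked in the proof of that proposition. So $rH$ is an Ulrich class for all $r\ge2$, and Theorem \ref{main} applies.
\end{proof}

For a general curve $C$ in an Ulrich class of degree $dr$, and $P_C(u)-m$ general points on it in the range of the conjecture, Riemann--Roch now gives the two new rows of the Betti diagram:
\[
b_{i+1,u-1}=\binom di\max\{m-ir,0\},\qquad b_{i,u}=\binom di\max\{ir-m,0\}.
\]
For example, on the general curve of genus $28$ in $|3H|$ on $X_9$, with $m=12$, they are
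\[
\begin{array}{c|ccccccccc}
 &1&2&3&4&5&6&7&8&9\\ \hline
u-1&12&81&216&252&-&-&-&-&-\\
u&-&-&-&-&378&504&324&108&15
\end{array}
\]

We end with general points on the surface, which we specialize to a curve in an Ulrich class.

\begin{proof}[Proof of Corollary \ref{surface}]
Recall that $X$ is projectively normal, and that apart from $b_{0,0}$ its only nonzero Betti numbers are $b_{i,1}(X)$ for $1\le i\le d-3$ and $b_{d-2,2}(X)$. Let $\Gamma$ be a set of $P(u)-m$ general points, with ideal sheaf $\II_\Gamma\subseteq\OO_X$. Then $H^0(\II_\Gamma((u-1)H))=0$ and $H^1(\II_\Gamma(uH))=0$. Since $u\ge4$, rows $u-1$ and $u$ of the Betti diagram of $\Gamma$ are computed by the Koszul complex of the module $\bigoplus_tH^0(\II_\Gamma(tH))$. For $1\le i\le d$ this gives
\[
b_{i+1,u-1}(\Gamma)=h^0(\wedge^iM\otimes\II_\Gamma(uH)),\qquad b_{i,u}(\Gamma)=h^1(\wedge^iM\otimes\II_\Gamma(uH)).
\]
As $b_{0,u}(\Gamma)=b_{d+1,u-1}(\Gamma)=0$, we may fix $i$ with $1\le i\le d-1$.

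Let $A$ be $0$, $H$, or the class $Q=H+\beta$ of a rational normal curve. Then $D=uH-A$ is an Ulrich class; in the last case $D=(u-2)H+(H-\beta)$. Its degree is $dr$, where $r=u$ if $A=0$ and $r=u-1$ otherwise. Let $C\in|D|$ be general, of genus $g$. Choose a general set $\Gamma_0\subseteq C$ whose cardinality is such that $\LL=\OO_C(uH-\Gamma_0)$ has degree $g-1+ir$. By adjunction,
\[
\#\Gamma_0-g=A\cdot D+(d-i)r-1\ge0,
\]
so $\LL$ is a general line bundle of its degree. By Theorem \ref{main}, $\wedge^iM\otimes\LL$ has no cohomology. The sequence
\[
0\to\OO_X(A)\to\II_{\Gamma_0}(uH)\to\LL\to0
\]
then gives
\begin{equation}\label{peel}
H^q(\wedge^iM\otimes\II_{\Gamma_0}(uH))\cong H^q(\wedge^iM(A)),\qquad P(u)-\#\Gamma_0=\chi(\OO_X(A))+ir.
\end{equation}

The vanishing of $H^0$ on the left of (\ref{peel}) persists when points are added, the vanishing of $H^1$ persists when points are removed, and both are open conditions. Moreover $H^1(\OO_X(A))=0$, so $h^1(\wedge^iM(A))$ is the Betti number $b_{i-1,1}$ of the module $\bigoplus_tH^0(\OO_X(A+tH))$. We now take the three values of $A$ in turn.

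For $A=0$ we have $H^0(\wedge^iM)=0$, so $b_{i+1,u-1}(\Gamma)=0$ whenever $m\le iu+1$. If $i=1$ or $i=d-1$, then also $h^1(\wedge^iM)=b_{i-1,1}(X)=0$, so $b_{i,u}(\Gamma)=0$ whenever $m\ge iu+1$. This settles these two values of $i$ for every $m$.

For $A=H$ and $2\le i\le d-2$ we have $h^1(\wedge^iM(H))=b_{i-1,2}(X)=0$. So $b_{i,u}(\Gamma)=0$ whenever $m\ge d+1+i(u-1)=iu+(d-i+1)$.

For $A=Q$ the module has a linear resolution, because $\OO_X(Q)$ is Ulrich. So $h^1(\wedge^iM(Q))=0$, and $b_{i,u}(\Gamma)=0$ whenever $m\ge d+i(u-1)=iu+(d-i)$.

The only values of $m$ not covered are those listed in the statement. When $d=4$ the range $2\le k\le d-i-1$ is empty.
\end{proof}

\end{document}
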